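\documentclass{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\Bcom}{B_{\mathrm{com}}}
\newcommand{\Ecom}{E_{\mathrm{com}}}
\newcommand{\AfCom}{{\mathrm{Af{}Com}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cm}{{\mathfrak{c}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\introthmref}{thm:discrete}
\newtheorem*{introthm}{Theorem \ref{\introthmref}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title{Explicit Spheres in the Space of Affinely Commutative Tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Antol\'in-Camarena and Villarreal that the commutator map $\cm\colon\Ecom G\to B[G,G]$ of a non-abelian compact connected Lie group is not nullhomotopic, so that $\Ecom G$ is not contractible. We write down a $4$-sphere in $\Ecom G$ and detect it with a quaternion identity and the Cartan $3$-form. The same construction in dimensions $1$ and $2$ covers discrete groups and disconnected compact Lie groups.
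\end{abstract}

\section{Introduction}

Let $G$ be a topological group. Its commuting tuples span a subspace $\Bcom G$ of the classifying space $BG$, introduced by Adem, Cohen and Torres-Giese \cite{ACT}, and the homotopy fiber of the inclusion is called $\Ecom G$. This fiber is contractible for abelian $G$, and we are concerned with the converse. Adem and G\'omez \cite[Corollary 7.5]{AG} obtained a converse for compact connected Lie groups, with $\Ecom G$ replaced by a certain subspace. To treat $\Ecom G$ itself, Antol\'in-Camarena and Villarreal introduced the commutator map $\cm\colon\Ecom G\to B[G,G]$. Our aim is to give a short, direct proof of their main results \cite[Theorems 1 and 3]{AV}, in the following form.

\begin{introthm}
For a discrete group $G$, the map $\cm$ sends $\pi_1(\Ecom G)$ onto $[G,G]$. Hence $\Ecom G$ is simply connected exactly when $G$ is abelian.
\end{introthm}

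\renewcommand{\introthmref}{thm:connected}
\begin{introthm}
For a compact connected Lie group $G$, the following are equivalent: \textup{(1)} $G$ is abelian; \textup{(2)} $\Ecom G$ is contractible; \textup{(3)} $\cm$ is nullhomotopic; \textup{(4)} $\cm$ is zero on $\pi_4$.
\end{introthm}

The substance lies in the second theorem, for which we know of two earlier arguments. In \cite{AV}, the implication (3)$\Rightarrow$(1) is reduced to the theorem of Araki, James and Thomas \cite{AJT} that a homotopy abelian compact connected Lie group is a torus. That theorem rests on the classification of simple Lie groups and on cohomology operations.

The second argument, due to Antol\'in-Camarena, Gritschacher and Villarreal \cite[Section 4]{AGV}, yields (4)$\Rightarrow$(1) and is the closest to ours. We take from it the plan of detecting $\cm$ on $\pi_4$ through a homomorphism $SU(2)\to G$. It has three inputs. The first is a change of model for $\Ecom G$, which requires the inclusions of the spaces of commuting tuples to be cofibrations. The second is the theorem that the commutator of $SU(2)$ is a fiber bundle away from the identity \cite{AM}. The third is the structure theory of compact Lie groups, combined with the Bott--Samelson description of $\pi_3$ of a simple group \cite{BS}.

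We use none of these results. In their place we fill in a family of triangles (Lemma \ref{lem:sphere}), compute one commutator of quaternions (Lemma \ref{lem:quaternion}), and maximize a trilinear form (Lemma \ref{lem:cartan}). The background needed is the isomorphism $\pi_n(G)\cong\pi_{n+1}(BG)$, de Rham cohomology, the existence of invariant inner products, and the correspondence between Lie groups and Lie algebras. Maximal tori and roots are not needed.

Section 2 recalls the simplicial model of $\Ecom G$, and Section 3 contains the proofs. In its last subsection a few more lines recover the extension to all compact Lie groups, which is the main theorem of \cite{AGV}.

\section{A model for $\Ecom G$}

We realize $EG$ from the simplicial space whose $n$-simplices are the tuples $(g_0,\ldots,g_n)\in G^{n+1}$, with faces omitting an entry and degeneracies repeating one. We realize $BG$ from the nerve $NG$, with $N_nG=G^n$.

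\begin{definition}[\cite{AV}]
A tuple $(g_0,\ldots,g_n)$ is \emph{affinely commutative} if any two of the elements $g_0^{-1}g_1,\ldots,g_{n-1}^{-1}g_n$ commute.
\end{definition}

These tuples form a simplicial subspace $\AfCom_\bullet(G)$, and we set $\Ecom G=|\AfCom_\bullet(G)|$, based at the vertex $1$. This is the model on which $\cm$ is defined in \cite{AV}. The coordinates $(g_0,g_0^{-1}g_1,\ldots,g_{n-1}^{-1}g_n)$ identify it with the model $|G\times\Hom(\Z^\bullet,G)|$ of \cite{ACT}.

Three things are immediate from the definition. Every pair $(g,h)$ is a $1$-simplex of $\Ecom G$. The triple $(1,g,h)$ is a $2$-simplex whenever $g$ and $h$ commute. Finally, if $G$ is abelian, then $\Ecom G$ is the contractible space $EG$.

\section{The commutator map}

We write $[g,h]=g^{-1}h^{-1}gh$. As observed in \cite{AV}, an affinely commutative triple satisfies
\[
[g_0,g_1][g_1,g_2]=g_0^{-1}(g_1^{-1}g_0)(g_2^{-1}g_1)g_2=g_0^{-1}(g_2^{-1}g_1)(g_1^{-1}g_0)g_2=[g_0,g_2].
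\]
Together with $[g,g]=1$, this says that
\[
(g_0,\ldots,g_n)\longmapsto([g_0,g_1],\ldots,[g_{n-1},g_n])
\]
is a simplicial map $\AfCom_\bullet(G)\to N[G,G]$. Its realization is $\cm\colon\Ecom G\to B[G,G]$.

\subsection{Spheres in $\Ecom G$}

Let $D$ be a closed $n$-ball with $n\ge0$, and let $H$ be a topological group. A map $u\colon(D,\partial D)\to(H,1)$ is a family of $1$-simplices of $NH$. It therefore determines a map $\hat u\colon D\times\Delta^1\to BH$, which sends the boundary to the base point. The assignment $u\mapsto\hat u$ induces the usual natural map
\[
\pi_n(H)\longrightarrow\pi_{n+1}(BH).
\]
This is an isomorphism when $H$ is a Lie group or a discrete group, since $EH\to BH$ is then a principal bundle with contractible total space (see \cite[\S\S7--8]{May}).

\begin{lemma}\label{lem:sphere}
Let $a,b\colon D\to G$ be continuous maps such that $a(x)$ and $b(x)$ commute for all $x\in\partial D$, and let $u=[a,b]\colon(D,\partial D)\to([G,G],1)$. Then the class of $\hat u$ lies in the image of
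\[
\cm_*\colon\pi_{n+1}(\Ecom G)\to\pi_{n+1}(B[G,G]).
\]
In particular, if $G$ is a Lie group and $u$ is nontrivial in $\pi_n(G)$, then $\cm$ is nontrivial on $\pi_{n+1}$.
\end{lemma}

\begin{proof}
Consider the $(n+1)$-sphere
\[
S=\partial(D\times\Delta^2)=(D\times\partial\Delta^2)\cup(\partial D\times\Delta^2).
\]
Define $\sigma\colon S\to\Ecom G$ as follows. For $x\in D$, send the three edges of $\{x\}\times\partial\Delta^2$ to the $1$-simplices $(1,a(x))$, $(1,b(x))$ and $(a(x),b(x))$. For $x\in\partial D$, send $\{x\}\times\Delta^2$ to the $2$-simplex $(1,a(x),b(x))$, which has these $1$-simplices as its faces. We have given continuous maps on four closed pieces of $S$ that agree on overlaps, so $\sigma$ is continuous. Base $S$ at the initial vertex of any one of the triangles.

The map $\cm$ takes a simplex with commuting entries to the base point. Thus $\cm\sigma$ is constant on three of the four pieces. The fourth piece is the ball $D\times\Delta^1$ carrying the edges $(a(x),b(x))$, and there $\cm\sigma=\hat u$. So $\cm\sigma$ represents the class of $\hat u$, for a suitable orientation of $S$.

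For the last assertion, the image of this class in $\pi_{n+1}(BG)\cong\pi_n(G)$ is the class of $u$.
\end{proof}

\subsection{The map $\cm$ for discrete groups}

\begin{theorem}\label{thm:discrete}
For a discrete group $G$, the map $\cm$ sends $\pi_1(\Ecom G)$ onto $[G,G]$. Hence $\Ecom G$ is simply connected exactly when $G$ is abelian.
\end{theorem}

\begin{proof}
Take $D$ to be a point in Lemma \ref{lem:sphere}, so that $a$ and $b$ are arbitrary elements of $G$. The image of $\cm_*$ is then a subgroup of $\pi_1(B[G,G])=[G,G]$ containing every commutator, so it is the whole group. Thus $\pi_1(\Ecom G)=1$ forces $[G,G]=1$. The converse was noted in Section 2.
\end{proof}

\subsection{The case $G=SU(2)$}

We regard $SU(2)$ as the group $S^3$ of unit quaternions. On the $3$-ball $D=[0,\pi]\times\{z\in\CC:|z|\le1\}$ define $a,b\colon D\to S^3$ by
\begin{equation}\label{eq:ab}
a(\theta,z)=e^{i\theta},\qquad b(\theta,z)=z+rj,\qquad\text{where } r=\sqrt{1-|z|^2}.
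\end{equation}

\begin{lemma}\label{lem:quaternion}
The maps $a$ and $b$ commute on $\partial D$, and $[a,b]$ induces a homeomorphism $D/\partial D\to S^3$.
\end{lemma}

\begin{proof}
At a point of $\partial D$, either $a=\pm1$ or both $a$ and $b$ lie in $\CC$, so $[a,b]=1$. By compactness, it remains to show that $[a,b]$ maps the interior of $D$ bijectively onto $S^3\setminus\{1\}$.

Conjugation by $k$ negates $i$ and $j$, so it inverts both $a$ and $b$. Therefore
\[
[a,b]=(k^{-1}ak)(k^{-1}bk)\,ab=-(k^{-1}ab)^2.
\]
Next,
\[
ab=e^{i\theta}z+(r\cos\theta)j+(r\sin\theta)k.
\]
On the interior of $D$, this takes each unit quaternion with positive $k$-coordinate as a value exactly once, and takes no other values: the last two coordinates determine $r>0$ and $\theta\in(0,\pi)$, and then the first two determine $z$. So $k^{-1}ab$ runs bijectively through the hemisphere of unit quaternions with positive real part.

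The exponential $v\mapsto e^v$ identifies the ball $|v|<\pi$ of imaginary quaternions with $S^3\setminus\{-1\}$, and the ball $|v|<\pi/2$ with this hemisphere. Hence squaring is a bijection from the hemisphere to $S^3\setminus\{-1\}$. Changing the sign finishes the proof.
\end{proof}

\begin{remark}
That some section of the commutator exists over $S^3\setminus\{1\}$ is deduced in \cite{AGV} from the fiber bundle theorem of \cite{AM}. Formula \eqref{eq:ab} is suggested by Bott's generating maps \cite{Bott}, which produce families of loops in a Lie group by taking commutators with a circle subgroup.
\end{remark}

\subsection{The map $\cm$ for compact connected Lie groups}

We move this example into $G$ by means of a classical fact, which we prove in full. The $3$-form below is \'E.~Cartan's. The relation between its maxima and three-dimensional subgroups is known from calibrated geometry; see Tasaki \cite{Tasaki}.

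\begin{lemma}\label{lem:cartan}
If $G$ is a non-abelian compact connected Lie group, then some continuous homomorphism $f\colon S^3\to G$ is not nullhomotopic.
\end{lemma}

\begin{proof}
In this proof brackets are Lie brackets. Choose an $\mathrm{Ad}$-invariant inner product on the Lie algebra $\mathfrak g$, and put
\[
\omega(X,Y,Z)=\langle[X,Y],Z\rangle.
\]
This form is alternating by invariance, and it is nonzero because $\mathfrak g$ is not abelian. Let $m>0$ be its maximum on triples of unit vectors, attained at $(X,Y,Z)$. Since $Z$ maximizes $\langle[X,Y],-\rangle$ on the unit sphere, $[X,Y]=mZ$. By the cyclic symmetry of $\omega$, also $[Y,Z]=mX$ and $[Z,X]=mY$. Thus
\[
i\mapsto\tfrac2mX,\qquad j\mapsto\tfrac2mY,\qquad k\mapsto\tfrac2mZ
\]
is a homomorphism from the Lie algebra of $S^3$ to $\mathfrak g$. As $S^3$ is simply connected, it integrates to a homomorphism $f\colon S^3\to G$.

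Extend $\omega$ to a bi-invariant $3$-form on $G$. It is closed, because inversion commutes with $d$ and multiplies bi-invariant $p$-forms by $(-1)^p$. The form $f^*\omega$ is left invariant and has the value $8/m^2$ on $(i,j,k)$, so it is a volume form on $S^3$. Hence $f$ is nonzero on third real cohomology.
\end{proof}

\begin{theorem}\label{thm:connected}
For a compact connected Lie group $G$, the following are equivalent: \textup{(1)} $G$ is abelian; \textup{(2)} $\Ecom G$ is contractible; \textup{(3)} $\cm$ is nullhomotopic; \textup{(4)} $\cm$ is zero on $\pi_4$.
\end{theorem}

\begin{proof}
We saw (1)$\Rightarrow$(2) in Section 2, and (2)$\Rightarrow$(3)$\Rightarrow$(4) is clear. Suppose that $G$ is not abelian. Take $f$ from Lemma \ref{lem:cartan} and $a,b$ from \eqref{eq:ab}. By Lemma \ref{lem:quaternion}, the maps $f\circ a$ and $f\circ b$ commute on $\partial D$, and their commutator $f\circ[a,b]$ represents $\pm[f]\ne0$ in $\pi_3(G)$. By Lemma \ref{lem:sphere}, $\cm$ is nonzero on $\pi_4$.
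\end{proof}

\begin{remark}
This argument bypasses the theorem of Araki, James and Thomas and does not reprove it. The proof in \cite{AV} restricts $\cm$ to the simplicial $1$-skeleton. For $SU(2)$ the obstruction found there lies in $\pi_6(S^3)=\Z/12$, and it can die in a larger group; for instance $\pi_6(SU(4))=0$. Using also the $2$-simplices $(1,g,h)$, as here and implicitly in \cite{AGV}, puts the obstruction in $\pi_3$, where a differential form detects it.
\end{remark}

\subsection{The case of disconnected groups}

We finish with \cite[Theorem 1]{AGV}. The $2$-spheres in the proof were already constructed, in terms of cocycles, by Villarreal \cite[Section 3]{Vil}. We use Schur's theorem that a group whose center has finite index has finite commutator subgroup \cite[10.1.4]{Rob}.

\begin{theorem}\label{thm:compact}
If $G$ is a non-abelian compact Lie group, then $\cm$ is nontrivial on $\pi_1$, $\pi_2$ or $\pi_4$. Hence, for any compact Lie group $G$, the following are equivalent: $G$ is abelian; $\Ecom G$ is contractible; $\cm$ is nullhomotopic; $\pi_n(\Ecom G)$ is trivial for $n=1,2,4$.
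\end{theorem}

\begin{proof}
Only the first assertion needs an argument. If the identity component $G_0$ is not abelian, the proof of Theorem \ref{thm:connected} applies, since $\pi_3(G_0)=\pi_3(G)$. So assume that $G_0$ is a torus $T$.

Suppose that some $g\in G$ does not centralize $T$. Then $t\mapsto[t,g]=t^{-1}(g^{-1}tg)$ is a nontrivial endomorphism of $T$. An endomorphism of a torus is determined by its effect on $\pi_1$, so there is a loop $a\colon[0,1]\to T$ based at $1$ with $[a,g]$ nonzero in $\pi_1(T)=\pi_1(G)$. Lemma \ref{lem:sphere}, with $b$ constant at $g$, shows that $\cm$ is nonzero on $\pi_2$.

Otherwise $T$ is central and of finite index, so $[G,G]$ is a nontrivial finite group. As in Theorem \ref{thm:discrete}, Lemma \ref{lem:sphere} shows that $\cm$ sends $\pi_1(\Ecom G)$ onto $\pi_1(B[G,G])=[G,G]$.
\end{proof}

\end{document}
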